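# Frequency Shift and Mode Coupling for All the Collective Modes of a Trapped Thomas–Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the leading nonlinear frequency shift of an arbitrary collective mode of a superfluid in a harmonic trap of any shape, using zero-temperature hydrodynamics with a polytropic equation of state. A selection rule makes the sum over intermediate modes finite, so no truncation or scaling ansatz is needed. We evaluate the shift explicitly for all axial modes of an elongated cloud and for the surface modes of every multipolarity $\ell$ in an axially symmetric trap. Rotating surface waves have a positive shift, independent of the anisotropy. For standing waves the shift is a rational function of the anisotropy, whose poles we locate and count exactly. Their number grows as $\ell^{3/2}$. Consequences for collapse and revival are also discussed.

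## I. INTRODUCTION

Collective frequencies are among the most accurately measured properties of trapped quantum gases. For large samples they follow from superfluid hydrodynamics [1], which is nonlinear, so they depend on the amplitude of the motion. Dalfovo, Minniti and Pitaevskii [2] calculated this dependence for three modes of a Bose condensate in an axially symmetric trap, starting from the scaling equations [3]. They found that the shift diverges at special values of the anisotropy $\lambda=\omega_{0z}/\omega_\perp$, where a second harmonic is resonant with another mode. One of these resonances was later observed [4].

The theory has since been extended to scissors modes [5], to finite atom number and three-body forces [6], and to Fermi superfluids [7]. Mode-coupling equations have also been derived from Gross–Pitaevskii theory, with analytic matrix elements for the six quadrupole modes [8]. To our knowledge, however, analytic shifts are available only for modes whose velocity potential is at most quadratic in the coordinates. For other modes there is no scaling solution, and perturbation theory appears to require a sum over the whole spectrum. Such modes are accessible in experiments, which have excited standing and rotating surface waves with $\ell=4$ [9] and higher axial modes [10].

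The present work removes this restriction. We obtain the complete cubic amplitude equations, Eq. (14), and a finite formula for the shift of any nonresonant mode in any harmonic trap, Eq. (15). We then derive explicit results for two infinite families of modes. For the surface modes we also classify all second-harmonic resonances. As in Ref. [2], the results are coefficients of a small-amplitude expansion in the Thomas–Fermi limit. We do not address the convergence of that expansion.

Section II sets up the formalism and Sec. III carries out the general expansion. Surface modes are treated in Sec. IV, and their resonances in Sec. V. Axial modes are treated in Sec. VI. Section VII applies the results to collapse and revival.

## II. BASIC FORMALISM

We set the atomic mass to 1 and consider a gas in $d$ dimensions with local chemical potential $h\propto\rho^\gamma$, where $\gamma=1/n>0$. A dilute Bose condensate has $\gamma=1$ and a unitary Fermi gas has $\gamma=2/3$. The trap is $V=\frac12\sum_i\omega_{0i}^2x_i^2$ and the velocity is $\nabla\phi$. The continuity and Bernoulli equations read

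$$h_t+\nabla\phi\cdot\nabla h+\gamma h\Delta\phi=0,\qquad h=h_0-\phi_t-\tfrac12|\nabla\phi|^2, \tag{1}$$

with $h_0=\mu-V$. The cloud occupies the region $h>0$, and the first equation makes its surface move with the fluid. As for the scaling solutions, we seek fields that are regular across this surface, so no other boundary condition is needed.

Eliminating $h$ gives the exact equation

$$\Box\phi+Q(\phi,\phi)+C(\phi)=0, \tag{2}$$

where

$$\begin{aligned}
\Box&=\partial_t^2+L,\qquad L=\nabla V\cdot\nabla-\gamma h_0\Delta,\\
Q(\phi,\chi)&=\partial_t(\nabla\phi\cdot\nabla\chi)+\tfrac\gamma2(\phi_t\Delta\chi+\chi_t\Delta\phi),\\
C(\phi)&=\tfrac12\nabla\phi\cdot\nabla|\nabla\phi|^2+\tfrac\gamma2|\nabla\phi|^2\Delta\phi .
\end{aligned}\tag{3}$$

We choose $\mu$ so that $\phi$ has no term linear in $t$. At fixed atom number and oscillation amplitude $A$, this $\mu$ differs from its equilibrium value by $O(A^2)$. The linear frequencies do not depend on $\mu$, so the difference affects the shifts only at order $A^4$.

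For a polynomial $F$, held fixed in the differentiation, we define

$$\langle F\rangle_j=\frac{\partial_\mu^{\,j}\int h_0^{n-1}F\,d^dx}{\int h_0^{n-1}\,d^dx},\qquad \langle F\rangle\equiv\langle F\rangle_0, \tag{4}$$

with integrals over $h_0>0$. These averages are all finite and elementary. Let $\nu=n+d/2$, let $R_i$ be the Thomas–Fermi radii, and let $(a)_j$ denote the rising factorial. Then

$$\Big\langle\prod_i(x_i/R_i)^{2a_i}\Big\rangle=\frac{\prod_i(1/2)_{a_i}}{(\nu)_{\sum_i a_i}} .$$

If $F$ is homogeneous of degree $2s$, its integral scales as $\mu^{\nu+s-1}$, so that

$$\langle F\rangle_1=\frac{\nu+s-1}{\mu}\langle F\rangle,\qquad \langle F\rangle_2=\frac{\nu+s-2}{\mu}\langle F\rangle_1 . \tag{5}$$

Since $LG=-\gamma h_0^{1-n}\nabla\cdot(h_0^n\nabla G)$, integration by parts gives

$$\int h_0^{n-1}F\,LG\,d^dx=\gamma\int h_0^{n}\,\nabla F\cdot\nabla G\,d^dx . \tag{6}$$

We differentiate this once and twice with respect to $\mu$, using $\partial_\mu L=-\gamma\Delta$, and obtain

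$$\langle F\,LG\rangle_j=\langle\nabla F\cdot\nabla G+j\gamma F\Delta G\rangle_{j-1},\qquad j=1,2 . \tag{7}$$

By (6), $L$ is symmetric and nonnegative for the average $\langle\cdot\rangle$. It also never raises the degree of a polynomial. Hence, as is well known [1,11], there is a complete orthonormal set of polynomial modes, $Lf_a=\omega_a^2f_a$. A mode of degree $N_a$ is orthogonal to every polynomial of lower degree.

## III. ANALYTIC EXPANSION FOR AN ARBITRARY MODE

Each term of $Q$ contains two spatial derivatives, and each term of $C$ contains four. This gives a selection rule: *two modes $a,b$ can drive only modes of degree at most $N_a+N_b-2$.* By induction, the field of order $k$ generated by a mode of degree $N\ge2$ has degree at most $k(N-2)+2$. For $N=2$ the degree never grows, which is why scaling solutions exist. For larger $N$, each order is still a finite-dimensional problem.

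Let $\phi=\phi_1+\phi_2+\phi_3+\dots$, where

$$\phi_1=\sum_a c_af_ae^{-i\omega_at}+{\rm c.c.}$$

is a finite sum with slowly varying amplitudes, $\dot c_a=O(A^3)$. From here on the brackets include an average over the fast time, so we may integrate by parts in $t$.

At second order,

$$\phi_2=-\Box^{-1}Q(\phi_1,\phi_1). \tag{8}$$

We assume that this source has no resonant component, and we define $\Box^{-1}$ to vanish on such components. By the selection rule, the assumption amounts to finitely many conditions. The static, uniform component vanishes automatically, because (7) turns the spatial average of $\phi_{1t}\Delta\phi_1$ into a time derivative.

At third order, secular terms are absent if

$$2i\omega_a\dot c_a=\langle\psi\,[\,2Q(\phi_1,\phi_2)+C(\phi_1)\,]\rangle,\qquad \psi=\bar f_ae^{i\omega_at}, \tag{9}$$

for every mode $a$. We now simplify the right-hand side, writing $\varphi$ for $\phi_1$ and using $L\varphi=-\varphi_{tt}$.

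Let $\chi$ and $\theta$ be arbitrary polynomial fields. Removing both Laplacians in $Q$ by means of (7) gives

$$2\langle\theta\,Q(\varphi,\chi)\rangle=\langle\theta\varphi_t\Box\chi\rangle_1+\langle\varphi_t\chi_t\theta_t\rangle_1-\langle\varphi_t\nabla\chi\cdot\nabla\theta+\chi_t\nabla\theta\cdot\nabla\varphi+\theta_t\nabla\varphi\cdot\nabla\chi\rangle .$$

Only the first term on the right changes when $\chi$ and $\theta$ are exchanged. Since $\Box\psi=0$ and $\Box\phi_2=-Q(\varphi,\varphi)$, it follows that

$$2\langle\psi\,Q(\varphi,\phi_2)\rangle=2\langle\phi_2\,Q(\varphi,\psi)\rangle-\langle\psi\varphi_t\,Q(\varphi,\varphi)\rangle_1 . \tag{10}$$

Next, Eq. (7) with $j=2$, $F=\psi\varphi_t^2$ and $G=\varphi$ gives

$$\langle\psi\varphi_t\,Q(\varphi,\varphi)\rangle_1=\tfrac12\langle\psi\varphi_t\partial_t|\nabla\varphi|^2-\varphi_t^2\nabla\psi\cdot\nabla\varphi\rangle_1+\tfrac16\langle\psi_t\varphi_t^3\rangle_2 . \tag{11}$$

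Finally, Eq. (7) with $j=1$, $F=\psi|\nabla\varphi|^2$ and $G=\varphi$ gives

$$\langle\psi\,C(\varphi)\rangle=-\tfrac12\langle|\nabla\varphi|^2\nabla\psi\cdot\nabla\varphi\rangle-\tfrac12\langle\psi\varphi_{tt}|\nabla\varphi|^2\rangle_1 . \tag{12}$$

The right-hand side of (9) is therefore

$$2\langle\phi_2Q(\varphi,\psi)\rangle-\tfrac12\langle|\nabla\varphi|^2\nabla\psi\cdot\nabla\varphi\rangle+\tfrac12\langle\varphi_t^2\nabla\psi\cdot\nabla\varphi+\psi_t\varphi_t|\nabla\varphi|^2\rangle_1-\tfrac16\langle\psi_t\varphi_t^3\rangle_2 .$$

This is the variation, in the direction $\psi$, of

$$\mathcal H=-\tfrac12\langle Q\,\Box^{-1}Q\rangle-\tfrac18\langle|\nabla\varphi|^4\rangle+\tfrac14\langle\varphi_t^2|\nabla\varphi|^2\rangle_1-\tfrac1{24}\langle\varphi_t^4\rangle_2 , \tag{13}$$

where $Q=Q(\varphi,\varphi)$. The amplitude equations are thus

$$2i\omega_a\dot c_a=\partial\mathcal H/\partial\bar c_a . \tag{14}$$

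Their Hamiltonian form is the one expected from the averaged variational principle for water waves [12]. They contain all self-shifts and cross-shifts, as well as the couplings within degenerate multiplets and resonant quartets. Every coefficient is a finite sum.

Consider now a single frequency, $\phi_1=fe^{-i\omega t}+{\rm c.c.}$, where $Lf=\omega^2f$ and $f$ has degree $N$ and includes the amplitude. Define

$$D=\nabla f\cdot\nabla f,\quad B=\nabla f\cdot\nabla\bar f,\quad S=2D+\gamma f\Delta f,\quad W=f\Delta\bar f-\bar f\Delta f .$$

Then $Q=(-i\omega Se^{-2i\omega t}+{\rm c.c.})-i\gamma\omega W$. Suppose that no other mode of degree at most $3N-4$, with the symmetry of the cubic source, has frequency $\omega$ or $3\omega$. Equation (14) then describes a pure frequency shift. Taking the time average in (13) and setting $K=2\mathcal H$, we find

$$\frac{\delta\omega}{\omega}=\frac{K}{2\omega^2\langle|f|^2\rangle}, \tag{15}$$

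with

$$\begin{aligned}
K={}&2\omega^2\!\!\sum_{N_b\le2N-2}\!\frac{|\langle\bar f_bS\rangle|^2}{4\omega^2-\omega_b^2}\;-\;\gamma^2\omega^2\!\!\sum_{0<N_b\le2N-2}\!\frac{|\langle\bar f_bW\rangle|^2}{\omega_b^2}\\
&-\langle B^2+\tfrac12|D|^2\rangle+\omega^2\langle2B|f|^2-{\rm Re}(D\bar f^2)\rangle_1-\tfrac12\omega^4\langle|f|^4\rangle_2 .
\end{aligned}\tag{16}$$

The first sum includes the constant mode. The second vanishes for real $f$. This formula holds in any dimension and for triaxial traps. It shows that the shift can diverge only through a second-harmonic resonance with one of the finitely many modes of degree at most $2N-2$.

Two known cases provide checks.

- For the dipole mode, $f=\epsilon x$ with $\omega_{0x}=1$, the four nonzero terms of $K/\epsilon^4$ are $2,-\frac32,1,-\frac32$. They cancel, as Kohn's theorem requires.
- For the breathing mode of a spherical condensate with $R=\omega_0=1$, we have $f=\epsilon(|\mathbf x|^2-\frac35)$. The terms are $\frac{512}{25},-\frac{72}{7},\frac{48}{5},-\frac{504}{25}$, with sum $-\frac{64}{175}$. Using $\langle f^2\rangle=12\epsilon^2/175$ and $A^2=16\epsilon^2/5$, we recover the value $\delta\omega/\omega=-A^2/6$ of Ref. [2].

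## IV. SURFACE MODES OF ARBITRARY MULTIPOLARITY

Take an axially symmetric trap in three dimensions, with units $\omega_\perp=R_\perp=1$. Then $\mu=1/2$ and $\nu=n+3/2$. Let $\zeta=x+iy$, $r=|\zeta|$ and $Z=\lambda z$, so that $h_0=(1-r^2-Z^2)/2$ and

$$L=L_\perp+\lambda^2L_z,\qquad L_\perp=r\partial_r-\gamma h_0\Delta_\perp,\qquad L_z=Z\partial_Z-\gamma h_0\partial_Z^2 .$$

Both $L_\perp$ and $L_z$ are symmetric, nonnegative and independent of $\lambda$. The moments we need follow from (5):

$$M_j\equiv\langle r^{2j}\rangle=\frac{j!}{(\nu)_j},\qquad\langle r^{2j}\rangle_1=2jM_{j-1},\qquad\langle r^{2j}\rangle_2=4j(j-1)M_{j-2}.$$

The surface modes are $f=\alpha\zeta^\ell+\beta\bar\zeta^\ell$, with $\omega^2=\ell$ and $\ell\ge2$. The two terms rotate in opposite senses. They displace the equator of the cloud with relative amplitudes $A_+=2\sqrt\ell\,|\alpha|$ and $A_-=2\sqrt\ell\,|\beta|$. A standing wave of amplitude $A$ has $A_\pm=A/2$.

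Put $p=\ell-1$, $\sigma=|\alpha|^2+|\beta|^2$ and $\tau=|\alpha\beta|^2$. Since $\Delta f=0$, we have

$$W=0,\qquad S=2D=8\alpha\beta\ell^2r^{2p},\qquad B=2\sigma\ell^2r^{2p}.$$

The azimuthal averages of $|f|^2$, $|f|^4$ and $\bar f^2$ are $\sigma r^{2\ell}$, $(\sigma^2+2\tau)r^{4\ell}$ and $2\bar\alpha\bar\beta r^{2\ell}$. The four nonzero terms of (16) are then

$$\begin{aligned}
K={}&32\ell^4\tau(M_{2p}+\Sigma)-4\ell^4(\sigma^2+2\tau)M_{2p}\\
&+8\ell^3(2\ell-1)(\sigma^2-2\tau)M_{2p}-4\ell^3(2\ell-1)(\sigma^2+2\tau)M_{2p}\\
={}&4\ell^3\big[(\ell-1)(\sigma^2-6\tau)M_{2p}+8\ell\tau\Sigma\big],
\end{aligned}$$

where

$$\Sigma=\langle r^{2p}\,L(4\ell-L)^{-1}r^{2p}\rangle . \tag{17}$$

Equation (14) gives $\delta\omega_+=(4\omega M_\ell)^{-1}\partial K/\partial|\alpha|^2$, and similarly for $\delta\omega_-$. Therefore

$$\frac{\delta\omega_\pm}{\omega}=\delta^{\rm rot}_\ell A_\pm^2+(4\delta^{\rm st}_\ell-\delta^{\rm rot}_\ell)A_\mp^2 , \tag{18}$$

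with

$$\delta_\ell^{\rm rot}=\frac{\ell(\ell-1)}{2}\,\frac{M_{2\ell-2}}{M_\ell},\qquad \delta_\ell^{\rm st}=\frac{\ell^2\,\Sigma}{2M_\ell}-\frac{\delta_\ell^{\rm rot}}4 . \tag{19}$$

A rotating wave has $\delta\omega/\omega=\delta_\ell^{\rm rot}A^2$, and a standing wave has $\delta\omega/\omega=\delta_\ell^{\rm st}A^2$.

We must check the resonance conditions on the cubic source. It contains only the azimuthal numbers $\pm\ell$. In this sector, acting on leading monomials shows that $L_\perp$ has the eigenvalues $\ell+2i[1+\gamma(i+\ell)]$, $i\ge0$. Hence $L\ge\ell$, with equality only for the surface modes, and no other mode is driven at frequency $\omega$.

The source at $3\omega$ is proportional to $\alpha\beta$ and reaches finitely many modes. An eigenvalue of $L$ increases strictly with $\lambda$ unless its mode is independent of $Z$. In that case the $Z^2$ term of the eigenvalue equation requires $\Delta_\perp f=0$, so it is a surface mode. Third-harmonic resonances therefore occur at finitely many $\lambda$. They are not poles of (19), but near them the additional mode must be kept in (14).

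It remains to evaluate $\Sigma$. Let $\mathcal V_k$ be the space of polynomials of degree $k$ in $r^2$ and $Z^2$ that are orthogonal to all those of lower degree. It is invariant under $L_\perp$ and $L_z$. It has a basis $e_0,\dots,e_k$, where $e_j$ has leading part $r^{2i}Z^{2j}$ and $i=k-j$. Comparing leading parts gives

$$\begin{aligned}
L_\perp e_j&=2i(1+\gamma i)\,e_j+2\gamma i^2\,e_{j+1},\\
L_ze_j&=j[2+\gamma(2j-1)]\,e_j+\gamma j(2j-1)\,e_{j-1}.
\end{aligned}\tag{20}$$

Averaging over $Z$ at fixed $r$ replaces $Z^{2j}$ by $(1-r^2)^j(1/2)_j/(n+1/2)_j$, and leaves the weight $(1-r^2)^{\nu-2}$ for the variable $r^2$. It follows that $e_0$ is the monic Jacobi polynomial of degree $k$ in $r^2$ for this weight, and that

$$\langle e_0e_j\rangle=(-1)^j\frac{(1/2)_j}{(n+1/2)_j}\langle e_0^2\rangle . \tag{21}$$

The component of $r^{2p}$ in $\mathcal V_k$ is thus a multiple of $e_0$. Rodrigues' formula and $k$ integrations by parts give

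$$\langle r^{2p}e_0\rangle=\frac{p!^2\,(\nu-1)_k}{(p-k)!\,(k+\nu-1)_k\,(\nu)_{p+k}},$$

and $\langle e_0^2\rangle$ is the same expression at $p=k$. The squared norm of the component is therefore

$$w_k=\frac{2k+\nu-1}{\nu-1}\left[\binom pk\frac{p!\,(\nu-1)_k}{(\nu)_{p+k}}\right]^2 . \tag{22}$$

By (20), $4\ell-L$ is tridiagonal on $\mathcal V_k$. The determinants $\Theta_j$ of its blocks with indices $j,\dots,k$ obey

$$\Theta_j=\big\{4\ell-2i(1+\gamma i)-\lambda^2j[2+\gamma(2j-1)]\big\}\Theta_{j+1}-2\gamma^2\lambda^2i^2(j+1)(2j+1)\,\Theta_{j+2}, \tag{23}$$

with $\Theta_{k+1}=1$ and $\Theta_{k+2}=0$. By Cramer's rule, the coefficient of $e_j$ in $(4\ell-L)^{-1}e_0$ is $(2\gamma)^j[k!/(k-j)!]^2\,\Theta_{j+1}/\Theta_0$. Using (21), we arrive at

$$\Sigma=\sum_{k=1}^{\ell-1}w_k\,(4\ell G_k-1),\qquad G_k=\sum_{j=0}^k(-2\gamma)^j\left[\frac{k!}{(k-j)!}\right]^2\frac{(1/2)_j}{(n+1/2)_j}\,\frac{\Theta_{j+1}}{\Theta_0}. \tag{24}$$

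Equations (19) and (22)–(24) give the shifts explicitly for every $\ell$, $\lambda$ and $\gamma$.

## V. FREQUENCY SHIFTS AND RESONANCES FOR DIFFERENT TRAPS

A rotating wave generates no second harmonic of $\phi$. Its coefficient $\delta_\ell^{\rm rot}$ is positive and does not depend on $\lambda$. For a Bose condensate it equals $1$, $24/11$ and $48/13$ for $\ell=2,3,4$. The first value agrees with the exact rotating ellipsoids of Ref. [13]. For large $\ell$ the shift tends to $2^{-\nu}(\ell A)^2$, a Stokes-type correction like that of edge waves on a beach [14].

Standing waves behave differently. Take $\gamma=1$ and $\ell=2$. Then $M_2=8/35$, $w_1=12/175$ and $G_1=(22/3-3\lambda^2)/(32-14\lambda^2)$, so that

$$\delta_2^{\rm st}=\frac{16-5\lambda^2}{4(16-7\lambda^2)} .$$

This is the formula of Ref. [2], obtained here without the scaling equations.

For $\ell=3$ we have $M_3=16/105$, $w_1=256/4725$, $w_2=64/14553$, and

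$$12G_1-1=\frac{5(4-\lambda^2)}{48-13\lambda^2},\qquad 12G_2-1=\frac{7(25\lambda^4-100\lambda^2+72)}{10\lambda^2(5\lambda^2-6)} .$$

The hexapole shift is therefore

$$\delta_3^{\rm st}=\frac{8(4-\lambda^2)}{48-13\lambda^2}+\frac{5\lambda^4+64\lambda^2-72}{11\lambda^2(6-5\lambda^2)} . \tag{25}$$

It equals $159/385$ in a spherical trap and about $0.32$ at $\lambda=\sqrt8$. It has resonances at $\lambda=\sqrt{6/5}$ and $\lambda=\sqrt{48/13}$. In elongated traps it behaves as $-12/(11\lambda^2)$, because the second radial compression mode approaches the frequency $2\sqrt3$.

We can determine the full resonance structure for all $\ell$ and $\gamma$, in three steps.

First, for $\lambda>0$ the off-diagonal elements in (20) are nonzero. The eigenvalues $\Omega^2$ of $L$ on $\mathcal V_k$ are then simple, and repeated application of $L$ to $e_0$ spans $\mathcal V_k$. Hence no eigenvector is orthogonal to $e_0$. Since $w_k>0$ for $1\le k\le\ell-1$, every mode of these spaces contributes to $\Sigma$ a term $\Omega^2/(4\ell-\Omega^2)$ with strictly positive weight.

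Second, $d\Omega^2/d\lambda^2$ is the expectation value of $L_z$. The kernel of $L_z$ on $\mathcal V_k$ is spanned by $e_0$, which is not an eigenvector of $L$ for $k\ge1$. The derivative is therefore strictly positive. Each branch crosses $4\ell$ at most once, and each crossing is a simple pole of $\Sigma$. All residues have the same sign, so coinciding poles cannot cancel.

Third, we locate the ends of the branches. As $\lambda\to0$ the eigenvalues tend to those of $L_\perp$, namely $2i(1+\gamma i)$ with $i=0,\dots,k$. As $\lambda\to\infty$ all but the lowest diverge. By (20) and (21), the lowest tends from below to

$$\frac{\langle e_0L_\perp e_0\rangle}{\langle e_0^2\rangle}=2k+\frac{4\gamma k^2}{2+\gamma}.$$

A branch produces a resonance exactly when it starts below $4\ell$ and ends above it. Counting each resonant mode separately, the number of resonances in $0<\lambda<\infty$ is thus

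$$\mathcal N_\ell=\sum_{k=1}^{\ell-1}\#\{0\le i\le k:\ i+\gamma i^2<2\ell\}\;-\;\#\Big\{1\le k\le\ell-1:\ k+\frac{2\gamma k^2}{2+\gamma}\le2\ell\Big\}. \tag{26}$$

For a Bose condensate, $\mathcal N_\ell=1,2,6,8,11$ for $\ell=2,\dots,6$. At large $\ell$, $\mathcal N_\ell\simeq\sqrt{2/\gamma}\,\ell^{3/2}$.

The resonant anisotropies are the positive roots of $\Theta_0$ for $k=1,\dots,\ell-1$. For $\ell=4$ and $\gamma=1$ they solve

$$19\lambda^2=96,\qquad 25\lambda^4-106\lambda^2+96=0,\qquad 315\lambda^6-4359\lambda^4+5360\lambda^2-1536=0,$$

which gives $\lambda\approx0.661,\ 0.945,\ 1.145,\ 1.711,\ 2.248,\ 3.537$.

The behavior between the poles is also fixed. With $g=(4\ell-L)^{-1}r^{2p}$, Eq. (17) gives

$$d\Sigma/d\lambda^2=4\ell\,\langle gL_zg\rangle>0 .$$

The inequality is strict because equality would make the $e_0$ of $\mathcal V_p$ an eigenvector of $L$. Thus $\delta_\ell^{\rm st}$ rises monotonically from $-\infty$ to $+\infty$ between consecutive resonances. Each such interval contains exactly one trap in which the standing wave has no shift of order $A^2$.

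Equation (18) also describes the coupling of the two rotating components. If their amplitudes differ, the pattern precesses at the rate

$$\frac{\delta\omega_+-\delta\omega_-}{2\ell}=\frac{\omega}{\ell}\,(\delta_\ell^{\rm rot}-2\delta_\ell^{\rm st})(A_+^2-A_-^2),$$

even though the cloud contains no vortices.

These results require $\ell A\ll1$ and, for standing waves, an amplitude small compared with the detuning from the nearest resonance. The length $R_\perp/\ell$ must also be large compared with the surface layer in which quantum pressure matters.

## VI. AXIAL MODES OF ELONGATED CLOUDS

The axial modes of an elongated cloud obey Eq. (1) with $d=1$ and an effective index [15]. This is $\gamma=1/2$ for a cigar-shaped condensate, $\gamma=1$ for a one-dimensional mean-field gas, and $\gamma=2$ for a Tonks–Girardeau gas. Here the sums are most easily evaluated in terms of the displacement $\xi(x,t)$ of a fluid element, as in the theory of stellar pulsation. This route also gives an independent test of Eq. (15).

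Set the trap frequency and the radius to 1, and let $s=\xi_x$ be the strain. The pressure of an element is its equilibrium value, $\rho_0h_0/(n+1)$, multiplied by $(1+s)^{-1-\gamma}$. Differentiating Newton's equation with respect to $x$ gives

$$s_{tt}+s+\Lambda(s-\kappa_2s^2+\kappa_3s^3+\dots)=0, \tag{27}$$

where

$$\Lambda u=-\gamma\,\partial_x\big[h_0^{-n}\partial_x(h_0^{n+1}u)\big],\qquad\kappa_2=\frac{2+\gamma}2,\qquad\kappa_3=\frac{(2+\gamma)(3+\gamma)}6 .$$

The operator $\Lambda$ is symmetric for the weight $h_0^{n+1}$ and does not raise degrees. Its eigenfunctions are therefore the Gegenbauer polynomials $u_k=C_k^{(\eta)}(x)/C_k^{(\eta)}(1)$, with $\eta=n+3/2$. The eigenvalues are $\Omega_k^2-1$, and the mean squares in this weight are $H_k$:

$$\Omega_k^2=(k+2)\Big[1+\frac{\gamma(k+1)}2\Big],\qquad H_k=\frac{\eta\,k!}{(k+\eta)(2\eta)_k}.$$

Dougall's linearization formula [16] states that $u_k^2=\sum_{j=0}^kg_ju_{2j}$, with

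$$g_j=\frac{2j+\eta}{k+j+\eta}\;\frac{k!^2\,(\eta)_{k-j}\,(\eta)_j^2\,(2\eta)_{k+j}}{(2\eta)_k^2\,(k-j)!\,j!^2\,(\eta)_{k+j}} .$$

Start from $s_1=Au_k\cos\omega t$, so that $A$ is the strain amplitude at the ends of the cloud. The second-order solution is

$$s_2=\frac{\kappa_2A^2}{2}\sum_{j=0}^kg_j\,(\Omega_{2j}^2-1)\left[\frac1{\Omega_{2j}^2}+\frac{\cos2\omega t}{\Omega_{2j}^2-4\Omega_k^2}\right]u_{2j}.$$

The third-order source is $\Lambda(\kappa_3s_1^3-2\kappa_2s_1s_2)$. We project it on $u_k\cos\omega t$, noting that the mean of $u_k^4$ is $\sum_jg_j^2H_{2j}$. This gives $\delta\omega/\omega=\delta_k^{\rm ax}A^2$, with

$$\delta_k^{\rm ax}=\frac{\Omega_k^2-1}{2\Omega_k^2H_k}\sum_{j=0}^kg_j^2H_{2j}\left\{\frac{3\kappa_3}4-\kappa_2^2(\Omega_{2j}^2-1)\left[\frac1{\Omega_{2j}^2}+\frac1{2(\Omega_{2j}^2-4\Omega_k^2)}\right]\right\}. \tag{28}$$

Since $\Omega_{2k}<2\Omega_k$ and $\Omega_{3k}<3\Omega_k$, no resonance occurs. The formula holds for every $k$ and every $\gamma$.

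For the breathing mode, $\delta_0^{\rm ax}=(1+\gamma)(2-\gamma)/24$. At $\gamma=1/2$ this is $3/32\approx0.094$, close to the value $1.481/16\approx0.093$ found in Ref. [2] for $\lambda=0.077$.

The next mode lies beyond the scaling solutions. We find $\delta_1^{\rm ax}\approx0.0214$ for $\gamma=1/2$ and $\delta_1^{\rm ax}=13/588$ for $\gamma=1$. For $\gamma=2$ it vanishes, as expected from the mapping to free fermions.

The general formula gives the same answer. For $\gamma=1$ and $f=\epsilon(x^3-3x/5)$, Eq. (16) yields $K=1248\epsilon^4/8575$. With $\omega^2=6$, $\langle f^2\rangle=4\epsilon^2/175$ and $A^2=24\epsilon^2$, Eq. (15) again gives $13/588$.

## VII. APPLICATION TO COLLAPSE AND REVIVAL

An amplitude-dependent frequency dephases a coherent state of a mode. Let the energy of the oscillation be $E=\varepsilon\mu N_{\rm at}A^2$, where $N_{\rm at}$ is the atom number. The semiclassical theory of Refs. [2,17] then gives a collapse time $\tau_c$ with

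$$\omega\tau_c=\frac{\sqrt{2\varepsilon}}{A|\delta|}\sqrt{\frac{\mu N_{\rm at}}{\hbar\omega}} .$$

For a rotating surface wave, $|\nabla\phi_1|^2=\ell A^2r^{2\ell-2}$. Integrating this over the equilibrium density gives $\varepsilon=2\nu M_\ell$. With (19) we obtain

$$\omega\tau_c=\frac{4\sqrt\nu\,M_\ell^{3/2}}{\ell(\ell-1)M_{2\ell-2}\,A}\sqrt{\frac{\mu N_{\rm at}}{\hbar\omega}} . \tag{29}$$

Reference [2] estimated $\tau_c$ for a standing quadrupole with $A=0.2$ at $\lambda=\sqrt8$. In the same cloud, and provided hydrodynamics still applies, a rotating $\ell=4$ wave with the same $\ell A$ collapses about 20 times faster. This gain requires no tuning of the trap. Whether it is enough to overcome thermal damping depends on rates that we have not calculated.

## VIII. CONCLUSIONS

Perturbation theory for a harmonically trapped Thomas–Fermi gas closes on polynomials at every order. This has allowed us to write the cubic amplitude equations and the frequency shift of any nonresonant mode as finite expressions, for any trap shape and polytropic index. We evaluated the shift for all axial modes and for the surface modes of every multipolarity.

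The $m=2$ formula of Dalfovo, Minniti and Pitaevskii is the first member of the surface family, and its single resonance is the first case of the count (26). The hexapole resonances at $\lambda=\sqrt{6/5}$ and $\sqrt{48/13}$, together with their absence for rotating waves, offer a direct experimental test.
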